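\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{sumthm}[theorem]{Summary Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\w}{\omega}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lrk}{\leq_{\mathrm{RK}}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf{o}}}
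\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\TF}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Well-Founded Fubini Iteration and Baumgartner's Problem on Ordinal Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrafilter $u$ on $\w$ is a $J_\tau$-ultrafilter if every map $\w\to\w_1$ sends some member of $u$ onto a set of order type less than $\tau$. In 1995 Baumgartner showed that, given a P-point, new ultrafilters appear at $\tau=\w^\alpha$ for every countable successor ordinal $\alpha$. He asked whether this can happen for limit $\alpha$, even under CH or MA. Starosolski ruled out $\alpha=\w$. We rule out every limit ordinal, in ZFC.

It follows that each ordinal ultrafilter has a rank which is attained by a single map. We study this rank along the Gamified Kat\v{e}tov order of Kihara and Ng. Below a given ordinal ultrafilter, the least non-zero rank is an additively indecomposable ordinal $\theta$, every rank is a left multiple of $\theta$, and every $\theta\cdot(\xi+1)$ with $\xi$ countable occurs. Under CH, every countable indecomposable $\theta$ arises in this way.

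The proofs combine labelled trees with Cantor--Bendixson analysis.
\end{abstract}

\maketitle

One way to measure an ultrafilter on $\w$ is to push it into a well-order and ask for the shortest set on which the image lives. A principal ultrafilter always lands on a point, and a P-point on a set of order type at most $\w$. The Fubini square of a P-point may need order type $\w^2$, and longer iterations need longer ordinals. Baumgartner \cite{Bau95} organised these examples into a hierarchy.

\begin{definition}\label{def:ordinal}
Let $\tau$ and $\alpha$ be countable ordinals, and let $u$ be an ultrafilter on a countable set $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item $u$ is a \emph{$J_\tau$-ultrafilter} if for every $f\colon\Omega\to\w_1$ there is $A\in u$ such that $f[A]$ has order type less than $\tau$.
\item $u$ is an \emph{ordinal ultrafilter} if it is a $J_\tau$-ultrafilter for some countable $\tau$.
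\item $u$ is a \emph{strict $J_{\w^\alpha}$-ultrafilter} if it is a $J_{\w^\alpha}$-ultrafilter, but is not a $J_{\w^\beta}$-ultrafilter for any $\beta<\alpha$. (The word \emph{proper} is also used.)
\end{enumerate}
\end{definition}

Examples with successor exponent $\alpha$ have been known since the hierarchy was introduced. This paper settles the case of a limit exponent.

\section{Introduction}\label{sec:intro}

Ordinal ultrafilters were studied after Baumgartner by Laflamme \cite{Laf96}, Brendle \cite{Bre99} and Starosolski \cite{Sta14}. The results closest to ours are the following.

\begin{sumthm}\label{sumthm}\hfill
\begin{enumerate}[label=(\roman*)]
\item \textup{(Baumgartner \cite{Bau95}.)} The non-principal $J_{\w^2}$-ultrafilters are exactly the P-points. If a P-point exists, then there is a strict $J_{\w^{\alpha+1}}$-ultrafilter for every countable $\alpha\geq1$.
\item \textup{(Baumgartner \cite{Bau95}.)} Every strict $J_{\w^{\alpha+2}}$-ultrafilter has a P-point among its Rudin--Keisler images.
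\item \textup{(Laflamme \cite{Laf96}.)} Under MA, some strict $J_{\w^{\w+1}}$-ultrafilter has no P-point among its Rudin--Keisler images.
\item \textup{(Starosolski \cite{Sta14}.)} There is no strict $J_{\w^\w}$-ultrafilter.
\end{enumerate}
\end{sumthm}

Of these, only (i) is used below, and only in Corollary~\ref{cor:complete} and the case $\theta=1$ of Theorem~\ref{thm:CH}. It leaves an evident gap, which Baumgartner pointed out.

\begin{problem}[Baumgartner \cite{Bau95}]\label{prob:main}
Let $\alpha$ be a countable limit ordinal. Is there a strict $J_{\w^\alpha}$-ultrafilter, at least under CH or MA?
\end{problem}

Item (iv) answers this for $\alpha=\w$, through an analysis of sequential cascades. To the best of our knowledge, the problem has remained open for every other limit ordinal.

Here is the difficulty. Suppose that maps $f_n\colon\w\to\w_1$ show that $u$ is not a $J_{\w^{\gamma_n}}$-ultrafilter, where the $\gamma_n$ increase to $\alpha$. We would like one map that does the work of all of them. Combining even two maps lexicographically can destroy what either achieves: if the first is an injection into $\w$, the combination has range of order type $\w$. Moreover, no finite number of the $f_n$ need suffice.

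Kihara and Ng \cite{KN26} introduced the \emph{Gamified Kat\v{e}tov order} $\glt$ in order to study subtoposes of the Effective Topos. Their key idea is to replace a Fubini power of fixed length by a strategy that makes finitely many queries, with the number of queries depending on the play. Such a strategy is a well-founded tree, and they analyse it by passing labels from the leaves to the root. Ordinal ultrafilters are not considered in \cite{KN26}, but both parts of this idea have counterparts here. The first resembles the way we combine the $f_n$: an initial query decides how many of them are consulted. The second lets us build ultrafilters while keeping control of all their images.

\subsection*{Discussion of Main Results}
Section~\ref{sec:limit} answers Problem~\ref{prob:main}.

\begin{maintheorem}[Theorem~\ref{thm:limit}]\label{mthm:limit}
For no countable limit ordinal $\alpha$ is there a strict $J_{\w^\alpha}$-ultrafilter.
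\end{maintheorem}

This is a theorem of ZFC. It implies that every ordinal ultrafilter $u$ is a strict $J_{\w^{\alpha+1}}$-ultrafilter for exactly one $\alpha$, which we call the \emph{rank} $\rho(u)$. Principal ultrafilters have rank $0$ and P-points have rank $1$.

Section~\ref{sec:spectrum} asks which ranks can occur when we do not assume that P-points exist. The first step extends Summary Theorem~\ref{sumthm}\,(ii), which is the case $\theta=1$, to all ranks.

\begin{maintheorem}[Theorem~\ref{thm:last}]\label{mthm:last}
Let $u$ be a non-principal ordinal ultrafilter, and let $\theta$ be the last term of the Cantor normal form of $\rho(u)$. Then $u$ has a non-principal Rudin--Keisler image of rank at most $\theta$.
\end{maintheorem}

Well-founded Fubini iteration moves in the other direction, from small ranks to large ones. Together the two operations give the following picture.

\begin{maintheorem}[Theorem~\ref{thm:spectrum}]\label{mthm:spectrum}
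Let $u$ be a non-principal ordinal ultrafilter, and let $\theta$ be the least rank of a non-principal Rudin--Keisler image of $u$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is additively indecomposable.
\item Every non-principal ultrafilter $v\glt u$ has rank $\theta\cdot\xi$ for some countable $\xi\geq1$.
\item For every countable $\xi$, some ultrafilter $v\glt u$ has rank $\theta\cdot(\xi+1)$.
\end{enumerate}
\end{maintheorem}

Section~\ref{sec:CH} shows that ZFC places no restriction on $\theta$ beyond (i). Laflamme's example in Summary Theorem~\ref{sumthm}\,(iii) corresponds to $\theta=\w$.

\begin{maintheorem}[Theorem~\ref{thm:CH}]\label{mthm:CH}
Assume CH. For every countable additively indecomposable $\theta$, there is a non-principal ultrafilter all of whose non-principal Rudin--Keisler images have rank exactly $\theta$.
\end{maintheorem}

Section~\ref{sec:questions} lists some questions that remain.

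\tableofcontents

\section{Notation and Conventions}\label{sec:conv}

\begin{convention}[Ordinals]\label{con:ordinals}
We write $\otp X$ for the order type of a well-ordered set $X$. An ordinal is \emph{indecomposable} if it has the form $\w^\delta$, where $\delta=0$ is allowed. Every $\alpha\geq1$ is uniquely a finite non-increasing sum of indecomposable ordinals, and the final summand is its \emph{last term}. We use three standard facts.
\begin{enumerate}[label=(\alph*)]
\item For indecomposable $\theta$, an ordinal $\alpha\geq1$ has the form $\theta\cdot\xi$ iff its last term is at least $\theta$.
\item If a set of order type at least $\w^\gamma$ is split into finitely many pieces, one of them has order type at least $\w^\gamma$.
\item For countable $\gamma\geq1$ there are $\gamma_0\leq\gamma_1\leq\dots<\gamma$ with $\sum_{n\in N}\w^{\gamma_n}=\w^\gamma$ for every infinite $N\subseteq\w$.
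\end{enumerate}
\end{convention}

\begin{convention}[Ultrafilters]\label{con:ultra}
All ultrafilters are on countable sets, and are transported to $\w$ by an injection when convenient. The \emph{image} of $u$ under a map $g$ is $g(u):=\{B\mid g^{-1}[B]\in u\}$, and $v\lrk u$ means that $v$ is an image of $u$. For an ultrafilter $v$ on $\w$ and ultrafilters $w_n$ on a common set, put
\[
\lim\nolimits_v w_n:=\{A\mid \{n\mid A\in w_n\}\in v\}.
\]
The \emph{Fubini sum} $\sum_v w_n$ is $\lim_v\iota_n(w_n)$, where $\iota_n(k):=(n,k)$. Its image under the first projection is $v$. If every $w_n$ equals $w$, the sum is written $v\otimes w$.
\end{convention}

\begin{convention}[The order $\glt$ on ultrafilters]\label{con:glt}
Fix an ultrafilter $u$ on $\w$. Let $\calC_0(u)$ be the set of principal ultrafilters on $\w$. For $0<\xi<\w_1$, let $\calC_\xi(u)$ be the set of all $\lim_u w_n$ with every $w_n\in\bigcup_{\zeta<\xi}\calC_\zeta(u)$. We write
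\[
v\glt u\quad:\iff\quad v\in\calC(u):=\bigcup_{\xi<\w_1}\calC_\xi(u).
\]
So $v\glt u$ when $v$ is the label of the root of a well-founded tree, in which leaves carry principal ultrafilters and each other node carries the $u$-limit of the labels of its successors. By \cite[Theorem~A\,(i)]{KN26} this is the restriction of the Gamified Kat\v{e}tov order to ultrafilters. It also coincides with the Comfort order studied by Garc\'ia-Ferreira \cite{GF93}. Our proofs use only the displayed definition.
\end{convention}

\begin{observation}\label{obs:closure}
The set $\calC(u)$ contains $u$ and is closed under images. If $v\lrk u$ and every $w_n\in\calC(u)$, then $\sum_v w_n\in\calC(u)$.
\end{observation}
\begin{proof}
The ultrafilter $u$ is a $u$-limit of principal ultrafilters. Closure under images follows by induction from $g(\lim_u w_n)=\lim_u g(w_n)$. The last claim follows from the identity $\lim_{n\to g(u)}w_n=\lim_{k\to u}w_{g(k)}$, applied to the ultrafilters $\iota_n(w_n)$.
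\end{proof}

\begin{convention}[Derivatives]\label{con:derivatives}
For a closed subset $F$ of a compact metric space, $F^{(\gamma)}$ is its $\gamma$th Cantor--Bendixson derivative. Derivatives are monotone in $F$ and commute with finite unions, and $(F^{(\beta)})^{(\gamma)}=F^{(\beta+\gamma)}$. They are also local: for open $O$, the set $F^{(\gamma)}\cap O$ depends only on $F\cap O$.

A \emph{compactum} is a non-empty \emph{countable} compact metric space. For a non-empty subset $X$ of a compactum, $\rk X$ is the largest $\gamma$ with $\overline X{}^{(\gamma)}\neq\emptyset$. It exists by compactness and is countable, and $\overline X{}^{(\rk X)}$ is finite. The closure of a non-empty countable subset of $\w_1$ is regarded as a compactum.
\end{convention}

\section{No Growth at Limit Stages}\label{sec:limit}

Section~\ref{sec:prelim} collects some classical facts about derivatives. Section~\ref{sec:rank} uses them to replace well-orders by compacta, where maps can be combined without giving priority to any one of them. Section~\ref{sec:amalgam} carries out the combination.

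\subsection{Preliminaries}\label{sec:prelim}

\begin{fact}[Mazurkiewicz--Sierpi\'nski \cite{MS20}]\label{fact:MS}
Every compactum is homeomorphic to a countable successor ordinal with the order topology.
\end{fact}

\begin{lemma}\label{lem:image}
Let $\pi\colon K\to L$ be a continuous surjection between compacta. Then $L^{(\gamma)}\subseteq\pi[K^{(\gamma)}]$ for all $\gamma$, with equality if $\pi$ is finite-to-one.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. A point $y\in L^{(\gamma+1)}$ is the limit of distinct points of $L^{(\gamma)}$. These have distinct preimages in $K^{(\gamma)}$, which accumulate at some $x\in K^{(\gamma+1)}$, and $\pi(x)=y$. If $\gamma$ is a limit and $y\in L^{(\gamma)}$, then the compact sets $\pi^{-1}\{y\}\cap K^{(\beta)}$ for $\beta<\gamma$ are non-empty and decreasing, so they have a common point.

Now let $\pi$ be finite-to-one. If $x$ is the limit of distinct points $x_n\in K^{(\gamma)}$, then the points $\pi(x_n)\in L^{(\gamma)}$ take infinitely many values and converge to $\pi(x)$. Hence $\pi(x)\in L^{(\gamma+1)}$. This gives the reverse inclusion at successor stages, and limit stages are immediate.
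\end{proof}

\begin{lemma}\label{lem:otp}
Let $X\subseteq\w_1$ be countable and non-empty. Then $\otp X\geq\w^\gamma$ iff $\rk X\geq\gamma$.
\end{lemma}
\begin{proof}
Let $(x_\xi)_{\xi<\tau}$ enumerate $X$ increasingly. Define $e\colon[1,\tau]\to\overline X$ by $e(\xi+1):=x_\xi$, and $e(\lambda):=\sup_{\xi<\lambda}x_\xi$ for limit $\lambda$. This map is continuous, surjective and at most two-to-one. By Lemma~\ref{lem:image}, $\overline X{}^{(\gamma)}$ is non-empty iff $[1,\tau]^{(\gamma)}$ is. The latter set consists of the ordinals in $[1,\tau]$ of the form $\w^\gamma\cdot\xi$, so it is non-empty iff $\tau\geq\w^\gamma$.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $P$ and $F_n$ \textup{(}$n\in N\subseteq\w$\textup{)} be closed subsets of a compact metric space. Suppose that every neighbourhood of $P$ includes all but finitely many $F_n$. Then $F:=P\cup\bigcup_{n\in N}F_n$ is closed, and for all $\beta$,
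\[
F^{(\beta)}\subseteq P\cup\bigcup_{n\in N}F_n^{(\beta)}.
\]
\end{lemma}
\begin{proof}
Each point outside $P$ has an open neighbourhood $O$ which misses $P$ and meets only finitely many $F_n$. Within $O$, the set $F$ agrees with the union of those finitely many closed sets. Both claims follow.
\end{proof}

\subsection{From Order Types to Compacta}\label{sec:rank}

\begin{definition}[Rank]\label{def:rank}
Let $u$ be an ultrafilter on $\Omega$. For a map $f$ from $\Omega$ into a compactum, put
\[
\rk_u f:=\min_{A\in u}\ \rk f[A].
\]
The \emph{rank} of $u$ is $\rho(u):=\sup_f\rk_u f\leq\w_1$, where $f$ ranges over all such maps.
\end{definition}

Since $\rk_u(f\circ g)\geq\rk_{g(u)}f$, we have $\rho(v)\leq\rho(u)$ whenever $v\lrk u$. Also, $\rho(u)=0$ iff $u$ is principal.

\begin{proposition}\label{prop:dictionary}
Let $\gamma$ be countable. An ultrafilter $u$ fails to be a $J_{\w^\gamma}$-ultrafilter iff $\rk_u f\geq\gamma$ for some map $f$ into a compactum.
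\end{proposition}
\begin{proof}
A map into $\w_1$ is a map into the compactum given by the closure of its range. Conversely, by Fact~\ref{fact:MS}, every compactum may be identified with a closed subset of $\w_1$. Now apply Lemma~\ref{lem:otp} to the sets $f[A]$ for $A\in u$.
\end{proof}

Problem~\ref{prob:main} therefore asks whether the supremum in Definition~\ref{def:rank} can be countable without being attained.

\subsection{Combining Countably Many Maps}\label{sec:amalgam}

\begin{theorem}[Amalgamation]\label{thm:amalgam}
Let $u$ be an ultrafilter on $\w$, and let $f_n\colon\w\to K_n$ \textup{(}$n\in\w$\textup{)} be maps into compacta. Then there are a compactum $Z$ and a map $f\colon\w\to Z$ such that
\[
\rk_u f\geq\rk_u f_n\qquad\text{for all }n.
\]
\end{theorem}
\begin{proof}
We may assume that $u$ is non-principal, since otherwise all these ranks are $0$. Let $d_n$ be the metric of $K_n$, and let $p_n\in K_n$ be the limit of $f_n$ along $u$.

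\subsubsection*{Step 1: The initial query.}
For $m\in\w$, put
\[
U_m:=\{k\in\w\mid d_n(f_n(k),p_n)\leq2^{-m}\text{ for all }n<m\}.
\]
These sets belong to $u$ and decrease, and $U_0=\w$. Define
\[
c(k):=\max\{m\leq k\mid k\in U_m\}.
\]
Then $k\in U_{c(k)}$ for every $k$, and for every $m$,
\begin{equation}\label{eq:clock}
\{k\mid c(k)\geq m\}=\{k\in U_m\mid k\geq m\}\in u.
\end{equation}

\subsubsection*{Step 2: The space of plays.}
Work in the compact metrisable space $\prod_nK_n$, and let $p:=(p_n)_{n\in\w}$. Put
\[
Z_m:=\{z\mid d_n(z_n,p_n)\leq2^{-m}\text{ for }n<m,\text{ and }z_n=p_n\text{ for }n\geq m\},
\qquad Z:=\bigcup_{m\in\w}Z_m.
\]
Each $Z_m$ is closed. It is countable because only finitely many coordinates vary. Also $Z_0=\{p\}$, and every neighbourhood of $p$ includes all but finitely many $Z_m$. By Lemma~\ref{lem:fan}, $Z$ is closed, so it is a compactum. Define
\[
f(k):=\big(f_0(k),\dots,f_{c(k)-1}(k),\,p_{c(k)},\,p_{c(k)+1},\dots\big).
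\]
Since $k\in U_{c(k)}$, we have $f(k)\in Z_{c(k)}\subseteq Z$.

\subsubsection*{Step 3: Finish.}
Fix $n\in\w$ and $A\in u$. By \eqref{eq:clock}, the set $A':=\{k\in A\mid c(k)>n\}$ belongs to $u$. The projection to the $n$th coordinate sends $f(k)$ to $f_n(k)$ for every $k\in A'$. By compactness, it maps the closure of $f[A']$ onto the closure of $f_n[A']$. Lemma~\ref{lem:image} now gives
\[
\rk f[A]\ \geq\ \rk f[A']\ \geq\ \rk f_n[A']\ \geq\ \rk_u f_n.\qedhere
\]
\end{proof}

\begin{discussion}
The space $Z$ is a topological counterpart of the \emph{fences} of \cite[\S3.3]{KN26}. A play first announces a number $m$ and then reads $m$ coordinates. Every play is finite, which keeps $Z$ countable. There is no common bound on the length of the plays, which lets $Z$ see every $f_n$. The requirement that those $m$ coordinates lie within $2^{-m}$ of their limits makes $Z$ closed.
\end{discussion}

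\begin{theorem}\label{thm:limit}
Let $\gamma$ be countable. An ultrafilter $u$ is a $J_{\w^\gamma}$-ultrafilter iff $\rho(u)<\gamma$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item $u$ is a strict $J_{\w^{\alpha+1}}$-ultrafilter iff $\rho(u)=\alpha$.
\item If $\alpha$ is a countable limit ordinal, there is no strict $J_{\w^\alpha}$-ultrafilter.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\rho(u)<\gamma$, apply Proposition~\ref{prop:dictionary}. If $\rho(u)\geq\gamma$, then, since $\gamma$ is countable, there are maps $f_n$ with $\sup_n\rk_u f_n\geq\gamma$. Theorem~\ref{thm:amalgam} gives a single $f$ with $\rk_u f\geq\gamma$, so $u$ is not a $J_{\w^\gamma}$-ultrafilter.

Item (i) is immediate. For (ii), a $J_{\w^\alpha}$-ultrafilter $u$ has $\rho(u)<\alpha$. Put $\beta:=\rho(u)+1$. Then $\beta<\alpha$, and $u$ is a $J_{\w^\beta}$-ultrafilter.
\end{proof}

\begin{corollary}\label{cor:complete}
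Suppose that a P-point exists, and let $2\leq\alpha<\w_1$. Then a strict $J_{\w^\alpha}$-ultrafilter exists iff $\alpha$ is a successor.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:limit} with Summary Theorem~\ref{sumthm}\,(i).
\end{proof}

\begin{conclusion}
Baumgartner's problem has a negative answer at every countable limit ordinal. The ordinal ultrafilters are those of countable rank, and the rank of such an ultrafilter is witnessed by one map.
\end{conclusion}

\section{Ranks along the Gamified Kat\v{e}tov Order}\label{sec:spectrum}

We now have two descriptions of the rank. Order types are convenient for lower bounds, and derivatives for upper bounds.

\subsection{Interactions with Fubini Sums}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $u$ be an ultrafilter on $\Omega$, and let $g\colon\Omega\to\w$ be such that $g(u)$ has countable rank. Let $h\colon\Omega\to\w_1$ and $\beta<\w_1$. Suppose that for every $B\in u$,
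\[
G_B:=\big\{n\ \big|\ \otp h\big[B\cap g^{-1}\{n\}\big]\geq\w^\beta\big\}\ \in\ g(u).
\]
Then $\rho(u)\geq\beta+\rho(g(u))$.
\end{lemma}
\begin{proof}
Let $\gamma:=\rho(g(u))$. By Theorem~\ref{thm:limit} there is $\varphi\colon\w\to\w_1$ with $\otp\varphi[G]\geq\w^\gamma$ for all $G\in g(u)$. Put $f(k):=(\varphi(g(k)),h(k))$, and order the pairs by their first coordinate and then by their second. The range of $f$ is a countable well-order, so we may regard $f$ as a map into $\w_1$.

Let $B\in u$. For each $\xi\in\varphi[G_B]$, the members of $f[B]$ with first coordinate $\xi$ have order type at least $\w^\beta$. Hence $\otp f[B]\geq\w^\beta\cdot\w^\gamma=\w^{\beta+\gamma}$. Apply Theorem~\ref{thm:limit} again.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $v$ have countable rank, and suppose that $\rho(w_n)\leq\beta<\w_1$ for all $n$. Then $\rho(\lim_v w_n)\leq\beta+\rho(v)$.
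\end{lemma}
\begin{proof}
Let $f$ be a map into a compactum, and let $p_n$ be the limit of $f$ along $w_n$. Some member of $w_n$ has an image whose closure has finite $\beta$th derivative. Intersect that member with the preimage of a small closed ball around $p_n$. This gives $A_n\in w_n$ such that $F_n:=\overline{f[A_n]}$ lies within distance $2^{-n}$ of $p_n$ and satisfies $F_n^{(\beta)}\subseteq\{p_n\}$.

Choose $N\in v$ such that $P:=\overline{\{p_n\mid n\in N\}}$ has $\rk P\leq\rho(v)$. By Lemma~\ref{lem:fan}, the set $F:=P\cup\bigcup_{n\in N}F_n$ is closed and $F^{(\beta)}\subseteq P$. So $\rk F\leq\beta+\rho(v)$. Finally, $\bigcup_{n\in N}A_n$ belongs to $\lim_v w_n$, and $f$ maps it into $F$.
\end{proof}

\begin{corollary}\label{cor:sums}
Let $v$, $w$ and the $w_n$ be ordinal ultrafilters.
\begin{enumerate}[label=(\roman*)]
\item If $\{n\mid\rho(w_n)\geq\beta\}\in v$, then $\rho(\sum_v w_n)\geq\beta+\rho(v)$.
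\item $\rho(v\otimes w)=\rho(w)+\rho(v)$.
\item Every member of $\calC(v)$ is an ordinal ultrafilter.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), whenever $\rho(w_n)\geq\beta$, use Theorem~\ref{thm:limit} to choose a map $h_n$ with $\otp h_n[A]\geq\w^\beta$ for all $A\in w_n$. Let $h_n$ be constant for the other $n$. Apply Lemma~\ref{lem:lower} with $g(n,k):=n$ and $h(n,k):=h_n(k)$. Item (ii) follows from (i) and Lemma~\ref{lem:upper}. Item (iii) follows from Lemma~\ref{lem:upper} by induction on the stages $\calC_\xi(v)$, since countably many countable ranks have a countable bound.
\end{proof}

\subsection{Descending to the Last Term}

\begin{theorem}\label{thm:last}
Let $u$ be a non-principal ordinal ultrafilter, and let $\theta$ be the last term of $\rho(u)$. Then there is a non-principal $v\lrk u$ with $\rho(v)\leq\theta$.
\end{theorem}
\begin{proof}
Write $\alpha:=\rho(u)=\beta+\theta$.

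\subsubsection*{Step 1: Normalising a witness.}
By Theorem~\ref{thm:limit} there is $f\colon\w\to\w_1$ with $\otp f[B]\geq\w^\alpha$ for all $B\in u$, and there is $A\in u$ with $\otp f[A]<\w^{\alpha+1}$. Then $f[A]$ is a finite union of sets of order type at most $\w^\alpha$. After shrinking $A$ within $u$, we may assume that $\otp f[A]=\w^\alpha$. Compose $f$ with the collapse of $f[A]$, and redefine it to be $0$ outside $A$. We now have
\[
f\colon\w\to\w^\alpha,\qquad\otp f[B]=\w^\alpha\ \text{ for all }B\in u.
\]

\subsubsection*{Step 2: Keeping only the first query.}
Cut $\w^\alpha$ into consecutive bounded intervals $I_0<I_1<\cdots$. Let $g(k)$ be the $n$ with $f(k)\in I_n$, and put $v:=g(u)$. Each $I_n$ has order type less than $\w^\alpha$, so $v$ is non-principal.

For $B\in u$, let $G_B:=\{n\mid\otp(f[B]\cap I_n)\geq\w^\beta\}$. Suppose that $G_B\notin v$. Then $B':=B\setminus g^{-1}[G_B]$ belongs to $u$. But $\otp f[B']$ is a sum of an $\w$-sequence of ordinals below $\w^\beta$, so it is at most $\w^\beta<\w^\alpha$. This contradicts Step~1. Hence $G_B\in v$ for all $B\in u$.

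\subsubsection*{Step 3: Finish.}
Lemma~\ref{lem:lower}, with $h:=f$, gives $\beta+\theta=\rho(u)\geq\beta+\rho(v)$. Therefore $\rho(v)\leq\theta$.
\end{proof}

\subsection{The Spectrum of Ranks}

To pass from $\lrk$ to $\glt$, we look at a node of the tree whose label differs from the labels of all its successors. The following lemma is probably folklore in the theory of the Comfort order.

\begin{lemma}\label{lem:common}
If $v\glt u$ is non-principal, then $u$ and $v$ have a common non-principal image.
\end{lemma}
\begin{proof}
Take the least $\xi$ with $v\in\calC_\xi(u)$. Then $v=\lim_u v_n$, where each $v_n$ comes from an earlier stage and so differs from $v$. Choose $A_n\in v_n\setminus v$. Since $v$ is non-principal, we may assume that $n\in A_n$. Put $h(k):=\min\{n\mid k\in A_n\}$.

Each fibre $h^{-1}\{n\}$ is included in $A_n\notin v$, so $h(v)$ is non-principal. On the other hand, $h\leq n$ on $A_n\in v_n$, so $h(v_n)$ is the principal ultrafilter at some number $e(n)$. Hence $h(v)=\lim_u h(v_n)=e(u)$.
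\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $u$ be a non-principal ordinal ultrafilter, and let $\theta$ be the least rank of a non-principal image of $u$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is indecomposable.
\item Every non-principal $v\glt u$ has rank $\theta\cdot\xi$ for some countable $\xi\geq1$.
\item For every countable $\xi$, there is $w_\xi\glt u$ of rank $\theta\cdot(\xi+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $w_0\lrk u$ of rank $\theta$.
\begin{enumerate}[label=(\roman*):]
\item By Theorem~\ref{thm:last}, $w_0$ has a non-principal image whose rank is at most the last term of $\theta$. By minimality, $\theta$ equals its last term.

\item By Corollary~\ref{cor:sums}\,(iii), $\rho(v)$ is countable. Let $\theta'$ be its last term. Theorem~\ref{thm:last} gives a non-principal $v'\lrk v$ with $\rho(v')\leq\theta'$, and $v'\glt u$ by Observation~\ref{obs:closure}. Let $v''$ be a common non-principal image of $u$ and $v'$, as in Lemma~\ref{lem:common}. Then $\theta\leq\rho(v'')\leq\theta'$. Apply Convention~\ref{con:ordinals}\,(a).

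\item We use recursion on $\xi$, starting from $w_0$. All the ultrafilters we form belong to $\calC(u)$ by Observation~\ref{obs:closure}. At a successor stage put $w_{\xi+1}:=w_0\otimes w_\xi$, which has the required rank by Corollary~\ref{cor:sums}\,(ii).

At a limit stage $\xi$, choose $\xi_n$ increasing to $\xi$ and let $w:=\sum_{w_0}w_{\xi_n}$. Corollary~\ref{cor:sums}\,(i) gives $\rho(w)\geq\theta\cdot\xi_m$ for every $m$. Together with Lemma~\ref{lem:upper}, this yields
\[
\theta\cdot\xi\leq\rho(w)\leq\theta\cdot\xi+\theta.
\]
By (ii), $\rho(w)$ is one of these two bounds. If it is the upper bound, put $w_\xi:=w$. Otherwise put $w_\xi:=w_0\otimes w$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:global}\hfill
\begin{enumerate}[label=(\roman*)]
\item If non-principal ordinal ultrafilters exist, then the least rank $\theta$ among them is indecomposable. Every countable rank has the form $\theta\cdot\xi$, and every $\theta\cdot(\xi+1)$ with $\xi$ countable is a rank.
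\item Let $\theta$ be countable and indecomposable. Every non-principal $J_{\w^{\theta\cdot\w}}$-ultrafilter has a non-principal image which is a $J_{\w^{\theta+1}}$-ultrafilter.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{thm:spectrum} to an ultrafilter of rank $\theta$. By Theorem~\ref{thm:last}, every non-zero countable rank has last term at least $\theta$. For (ii), Theorem~\ref{thm:limit} shows that the rank is less than $\theta\cdot\w$. Its last term is therefore at most $\theta$, and Theorem~\ref{thm:last} applies.
\end{proof}

\begin{conclusion}
Passing to an image lowers the rank to its last term or below, and Fubini iteration raises it through multiples. The existence of a non-principal $J_\tau$-ultrafilter is thus decided at the levels $\tau=\w^{\theta+1}$ with $\theta$ indecomposable.
\end{conclusion}

\section{Ultrafilters Whose Images All Have the Same Rank}\label{sec:CH}

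To prove Theorem~\ref{mthm:CH} we must keep the rank of the ultrafilter at most $\theta$, while forcing the rank of each non-principal image up to $\theta$. We approximate the ultrafilter by coideals that are generated by trees of height less than $\theta$.

\subsection{The Labelling Technique}

For a filter $\calF$ on $\w$, let $\calF^+$ be the family of sets that meet every member of $\calF$. For filters $\calF_n$ on $\w$, put
\[
\liminf\nolimits_n\calF_n:=\{A\mid A\in\calF_n\text{ for all but finitely many }n\}.
\]
Then
\begin{equation}\label{eq:positive}
B\in(\liminf\nolimits_n\calF_n)^+\iff B\in\calF_n^+\text{ for infinitely many }n.
\end{equation}

\begin{definition}[Tree filters]
For countable $\gamma$, the class $\TF_\gamma$ consists of the principal ultrafilters on $\w$, together with all filters $\liminf_n\calF_n$ where every $\calF_n\in\bigcup_{\beta<\gamma}\TF_\beta$.
\end{definition}

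These filters are images of well-founded Fubini iterates of the cofinite filter. Such iterates go back to Kat\v{e}tov, and are the contours of sequential cascades in the sense of \cite{DM00}. We label their nodes in two ways. In the first, the labels are points of a compactum.

\begin{lemma}\label{lem:label1}
Let $\calF\in\TF_\gamma$, and let $f\colon\w\to K$ be a map into a compactum. There is $p\in K$ such that, for every $\varepsilon>0$, some $A\in\calF^+$ has $\rk f[A]\leq\gamma$ and has $f[A]$ within distance $\varepsilon$ of $p$.
\end{lemma}
\begin{proof}
We use induction on $\gamma$. If $\calF$ is the principal ultrafilter at $k$, take $p:=f(k)$ and $A:=\{k\}$. Otherwise $\calF=\liminf_n\calF_n$, where the $\calF_n$ come from earlier stages. By induction there are $p_n\in K$ and $A_n\in\calF_n^+$ such that $\rk f[A_n]<\gamma$ and $f[A_n]$ lies within $2^{-n}$ of $p_n$. Choose an infinite $N\subseteq\w$ along which the $p_n$ converge, and let $p$ be the limit.

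Given $\varepsilon$, discard finitely many elements of $N$ so that $f[A_n]$ lies within $\varepsilon$ of $p$ for all remaining $n$. The union $A$ of the remaining $A_n$ belongs to $\calF^+$ by \eqref{eq:positive}. Lemma~\ref{lem:fan}, with $P:=\{p\}$, shows that the $\gamma$th derivative of $\overline{f[A]}$ is included in $\{p\}$. Hence $\rk f[A]\leq\gamma$.
\end{proof}

The second labelling takes values in $\w\cup\{\bot\}$. It adapts the labelling function and the critical nodes of \cite[\S5.3]{KN26}, and is related to the rank arguments used for Laver-type forcing.

\begin{lemma}\label{lem:label2}
Let $\calF\in\TF_\gamma$ and $g\colon\w\to\w$, and suppose that no fibre of $g$ belongs to $\calF^+$. Then there is a countable family $\calX$ of infinite subsets of $\w$ such that
\[
D\cap X\text{ is infinite for all }X\in\calX\quad\Longrightarrow\quad g^{-1}[D]\in\calF^+.
\]
Consequently, $\w$ can be partitioned into infinitely many sets $D$ with $g^{-1}[D]\in\calF^+$.
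\end{lemma}
\begin{proof}
We use induction on $\gamma$. The hypothesis rules out principal ultrafilters, so $\calF=\liminf_n\calF_n$ with the $\calF_n$ from earlier stages. Label $n$ by the least $c$ such that $g^{-1}\{c\}\in\calF_n^+$, or by $\bot$ if there is no such $c$. By \eqref{eq:positive} and the hypothesis, each $c\in\w$ is used as a label only finitely often.
\begin{itemize}
\item \textbf{Case 1: $\bot$ is used infinitely often.} For each $n$ labelled $\bot$, the induction hypothesis gives a family $\calX_n$ for $\calF_n$. Let $\calX$ be their union. It works by \eqref{eq:positive}.
\item \textbf{Case 2: $\bot$ is used finitely often.} This is the case of a critical node. The set $X$ of numerical labels is infinite, and we put $\calX:=\{X\}$. If $D\cap X$ is infinite, then infinitely many $n$ have their label in $D$. So $g^{-1}[D]\in\calF^+$ by \eqref{eq:positive}.
\end{itemize}
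For the last claim, list the pairs $(i,X)\in\w\times\calX$ so that each appears infinitely often. At each appearance of $(i,X)$, put a previously unused element of $X$ into $D_i$. At the end, put all unused numbers into $D_0$.
\end{proof}

We also need to graft tree filters onto the leaves of a new tree.

\begin{lemma}\label{lem:graft}
Let $S$ be a set of ordinals of countable order type $\w^\gamma$, and let $\calF_\xi\in\TF_\eta$ for $\xi\in S$. There is $\calG\in\TF_{\eta+\gamma}$ such that $\bigcap_{\xi\in S}\calF_\xi\subseteq\calG$, and
\[
\otp\{\xi\in S\mid B\in\calF_\xi^+\}=\w^\gamma\qquad\text{for all }B\in\calG^+.
\]
\end{lemma}
\begin{proof}
If $\gamma=0$, take the single given filter. Otherwise cut $S$ into consecutive pieces $S_n$ of order types $\w^{\gamma_n}$, as in Convention~\ref{con:ordinals}\,(c). By induction, obtain $\calG_n\in\TF_{\eta+\gamma_n}$ for $S_n$. Then $\calG:=\liminf_n\calG_n$ is as required, by \eqref{eq:positive}.
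\end{proof}

\subsection{Low Coideals}

Throughout this subsection, fix a countable indecomposable $\theta\geq\w$. A \emph{coideal} is a non-empty, upward closed family $\calH$ of non-empty subsets of $\w$, such that $A\cup B\in\calH$ implies $A\in\calH$ or $B\in\calH$.

\begin{definition}
A coideal $\calH$ is \emph{low} if there is $\eta<\theta$ with the following property: for every $A\in\calH$, some $\calF\in\TF_\eta$ satisfies $A\in\calF$ and $\calF^+\subseteq\calH$.
\end{definition}

The coideal of all infinite sets is low, with $\eta=1$. If $\calH$ is low and $A\in\calH$, then
\[
\calH|A:=\{B\mid A\cap B\in\calH\}
\]
is a low coideal included in $\calH$. Indeed, for $B\in\calH|A$, a filter that works for $A\cap B$ and $\calH$ also works for $B$ and $\calH|A$. Every ultrafilter included in $\calH|A$ contains $A$.

\begin{proposition}\label{prop:step}
Let $\calH_0\supseteq\calH_1\supseteq\cdots$ be low coideals.
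\begin{enumerate}[label=(\roman*)]
\item Given $f\colon\w\to\w_1$, there is a decreasing sequence of low coideals $\calH_j'\subseteq\calH_j$ such that every ultrafilter $u\subseteq\bigcap_j\calH_j'$ contains a set $A$ with $\otp f[A]<\w^{\theta+1}$.
\item Given $g\colon\w\to\w$, there is a decreasing sequence of low coideals $\calH_j'\subseteq\calH_j$ such that, for every ultrafilter $u\subseteq\bigcap_j\calH_j'$, either $g(u)$ is principal or $\rho(g(u))\geq\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\eta_j<\theta$ witness that $\calH_j$ is low, and choose $\calF_j\in\TF_{\eta_j}$ with $\calF_j^+\subseteq\calH_j$. Put $\calF:=\liminf_j\calF_j\in\TF_\theta$. Since the $\calH_j$ decrease, \eqref{eq:positive} gives
\[
\calF^+\subseteq\bigcap_j\calH_j.
\]

For (i), Lemma~\ref{lem:label1} gives $A\in\calF^+$ with $\rk f[A]\leq\theta$. Then $\otp f[A]<\w^{\theta+1}$ by Lemma~\ref{lem:otp}. Put $\calH_j':=\calH_j|A$.

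For (ii), if some fibre $A$ of $g$ belongs to $\calF^+$, put $\calH'_j:=\calH_j|A$. Then $g(u)$ is principal. So assume that no fibre of $g$ belongs to $\calF^+$.

\subsubsection*{Step 1: The new coideals.}
By Lemma~\ref{lem:label2}, there is a partition $(D_\xi)_{\xi<\w^\theta}$ of $\w$, indexed by the countable ordinal $\w^\theta$, such that each $E_\xi:=g^{-1}[D_\xi]$ belongs to every $\calH_j$. Choose $\gamma_j$ increasing to $\theta$, and put
\[
\calH_j':=\big\{B\subseteq\w\ \big|\ \otp\{\xi\mid B\cap E_\xi\in\calH_j\}\geq\w^{\gamma_j}\big\}.
\]
This family contains $\w$, is upward closed, and is included in $\calH_j$. It is a coideal by Convention~\ref{con:ordinals}\,(b). The families $\calH'_j$ decrease with $j$.

\subsubsection*{Step 2: They are low.}
Let $B\in\calH_j'$. Choose a set $S$ of order type $\w^{\gamma_j}$ such that $B\cap E_\xi\in\calH_j$ for all $\xi\in S$. For each $\xi\in S$, choose $\calG_\xi\in\TF_{\eta_j}$ with $B\cap E_\xi\in\calG_\xi$ and $\calG_\xi^+\subseteq\calH_j$. Lemma~\ref{lem:graft}, applied to these filters, gives $\calG\in\TF_{\eta_j+\gamma_j}$ with $B\in\calG$.

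Let $B'\in\calG^+$. The $\xi\in S$ with $B'\in\calG_\xi^+$ have order type $\w^{\gamma_j}$. For each of them, $B'\cap E_\xi\in\calG_\xi^+\subseteq\calH_j$. So $B'\in\calH_j'$, and we have shown that $\calG^+\subseteq\calH'_j$. The ordinal $\eta_j+\gamma_j$ does not depend on $B$, and it is less than $\theta$ because $\theta$ is indecomposable. Hence $\calH'_j$ is low.

\subsubsection*{Step 3: Finish.}
Let $u\subseteq\bigcap_j\calH_j'$ be an ultrafilter. Define $\psi\colon\w\to\w^\theta$ to have value $\xi$ on $D_\xi$. If $D\in g(u)$, then $g^{-1}[D]\in\calH_j'$ for all $j$. So $D$ meets $D_\xi$ for a set of $\xi$ of order type at least $\w^{\gamma_j}$, for every $j$. Therefore $\otp\psi[D]\geq\w^\theta$ for all $D\in g(u)$, and $\rho(g(u))\geq\theta$.
\end{proof}

\subsection{The Construction}

\begin{theorem}\label{thm:CH}
Assume CH, and let $\theta$ be countable and indecomposable. There is a non-principal ultrafilter $u$ such that every non-principal $v\lrk u$ has rank $\theta$.
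\end{theorem}
\begin{proof}
For $\theta=1$ take a P-point, which exists under CH. Now let $\theta\geq\w$. By CH, we can list in a sequence of length $\w_1$ all the tasks of Proposition~\ref{prop:step}: one of type (i) for each $f\colon\w\to\w_1$, and one of type (ii) for each $g\colon\w\to\w$.

We build an increasing sequence $(\HH_\zeta)_{\zeta<\w_1}$ of countable sets of low coideals, each downward directed under inclusion. The only member of $\HH_0$ is the coideal of infinite sets, and we take unions at limit stages. Given $\HH_\zeta$, choose a decreasing sequence $(\calH_j)$ from $\HH_\zeta$ such that every member of $\HH_\zeta$ includes some $\calH_j$. Apply Proposition~\ref{prop:step} to the $\zeta$th task, and put
\[
\HH_{\zeta+1}:=\HH_\zeta\cup\{\calH_j'\mid j\in\w\}.
\]
This set is again countable and downward directed.

Each coideal $\calH$ determines a filter $\{A\mid\w\setminus A\notin\calH\}$. As $\calH$ ranges over $\bigcup_\zeta\HH_\zeta$, these filters form an upward directed family, so their union extends to an ultrafilter $u$. Then $u$ is included in every coideal of the construction. In particular, $u$ is non-principal.

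The tasks of type (i) make $u$ a $J_{\w^{\theta+1}}$-ultrafilter. So $u$ and all its images have rank at most $\theta$. The tasks of type (ii) give every non-principal image of $u$ rank at least $\theta$.
\end{proof}

\begin{conclusion}
Under CH, a countable ordinal is the common rank of all non-principal images of some non-principal ultrafilter if and only if it is indecomposable. In particular, the bound in Theorem~\ref{thm:last} cannot be lowered in ZFC, for any value of $\theta$.
\end{conclusion}

\section{Further Discussion and Questions}\label{sec:questions}

\subsection{Models without P-points}
Shelah showed that there may be no P-points; see \cite{Wim82}. In such a model, Corollary~\ref{cor:global} shows that every non-zero countable rank is a limit ordinal. We have not addressed whether ordinal ultrafilters exist there.

\begin{problem}
Which indecomposable $\theta>1$ can consistently be the least rank of a non-principal ultrafilter?
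\end{problem}

\begin{problem}\label{prob:multiples}
Suppose that there is an ultrafilter of rank $\w$. Must there be one of rank $\w^2$?
\end{problem}

\begin{discussion}
Problem~\ref{prob:multiples} is the first case left undecided by Corollary~\ref{cor:global}\,(i). The answer is yes if a P-point exists. In general, the limit step of Theorem~\ref{thm:spectrum}\,(iii) produces an ultrafilter of rank $\w^2$ or $\w^2+\w$, and we do not know how to secure the first value.
\end{discussion}

\subsection{Weakening CH}

\begin{problem}
Does Theorem~\ref{thm:CH} hold under MA, or under $\mathfrak d=\mathfrak c$?
\end{problem}

\begin{discussion}
Our proof uses the countability of each $\HH_\zeta$ to form the single tree filter $\liminf_j\calF_j$ in Proposition~\ref{prop:step}. A weaker hypothesis would call for a substitute that handles uncountably many low coideals at once.
\end{discussion}

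\begin{thebibliography}{Wim82}

\bibitem[Bau95]{Bau95}
J.~E. Baumgartner, \emph{Ultrafilters on $\omega$}, J. Symbolic Logic \textbf{60} (1995), 624--639.

\bibitem[Bre99]{Bre99}
J.~Brendle, \emph{Between P-points and nowhere dense ultrafilters}, Israel J. Math. \textbf{113} (1999), 205--230.

\bibitem[DM00]{DM00}
S.~Dolecki and F.~Mynard, \emph{Cascades and multifilters}, Topology Appl. \textbf{104} (2000), 53--65.

\bibitem[GF93]{GF93}
S.~Garc\'ia-Ferreira, \emph{Three orderings on $\beta(\omega)\setminus\omega$}, Topology Appl. \textbf{50} (1993), 199--216.

\bibitem[KN26]{KN26}
T.~Kihara and M.~Ng, \emph{The game-theoretic Kat\v{e}tov order and idealised effective subtoposes}, arXiv:2602.08138 (2026).

\bibitem[Laf96]{Laf96}
C.~Laflamme, \emph{A few special ordinal ultrafilters}, J. Symbolic Logic \textbf{61} (1996), 920--927.

\bibitem[MS20]{MS20}
S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1} (1920), 17--27.

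\bibitem[Sta14]{Sta14}
A.~Starosolski, \emph{Cascades, order, and ultrafilters}, Ann. Pure Appl. Logic \textbf{165} (2014), 1626--1638.

\bibitem[Wim82]{Wim82}
E.~L. Wimmers, \emph{The Shelah P-point independence theorem}, Israel J. Math. \textbf{43} (1982), 28--48.

\end{thebibliography}

\end{document}
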